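\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\NS}{\mathcal{NS}}
\newcommand{\HH}{\mathbb H}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}

\title{Covers of curve graphs and fine curve graphs: bounds independent of the surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that lifting to a degree $k$ cover shrinks distances in the curve graph by a factor of at most $1000k$. This removes all dependence on the surface from the covering theorem of Rafi--Schleimer and from its effective version due to Aougab--Patel--Taylor. The order of growth in $k$ is optimal. We prove the same bound for fine curve graphs, so that finite covers induce quasi-isometric embeddings of these graphs as well. The proof uses bicorn curves to show that a single lift of a sufficiently complicated arc runs alongside every lift of a somewhat simpler arc.
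\end{abstract}

\section{Introduction}

This paper applies \textit{bicorn curves} to the problem of how much a covering map can distort the curve graph. Let $S$ be a connected orientable surface of genus $g$ with $n$ punctures. We assume throughout that $3g-3+n\geq 2$. The \textit{curve graph} $\C(S)$ has a vertex for each isotopy class of essential simple closed curves, and an edge for each pair of classes with disjoint representatives. We write $d_\C$ for its metric. If $p:\tilde S\to S$ is a connected cover of degree $k<\infty$, then a \textit{lift} of a curve is a component of its preimage.

Rafi--Schleimer proved that lifting is a quasi-isometric embedding of $\C(S)$ into $\C(\tilde S)$, with constants depending on $k$ and on $S$ (\cite{RS}, Theorem 8.1). Tang gave a second proof in \cite{Tang}. The best bound so far is due to Aougab--Patel--Taylor (\cite{APT}), who used hyperbolic 3-manifolds to show that distances shrink by a factor of at most $k$ times a polynomial in $|\chi(S)|$. This leaves open whether the topology of $S$ matters at all. We prove that it does not:

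\begin{thm}\label{coverthm}
Let $\tilde S\to S$ be a connected cover of degree $k$. Let $a$ and $b$ be distinct vertices of $\C(S)$, with lifts $\tilde a$ and $\tilde b$. Then
\[\frac{d_\C(a,b)}{1000k}\leq d_\C(\tilde a,\tilde b)\leq d_\C(a,b).\]
\end{thm}

The factor $1000k$ cannot be replaced by a sublinear function of $k$ (Lemma \ref{sharp}). The lower bound extends to orbifold covers (Corollary \ref{branched}).

We deduce Theorem \ref{coverthm} from a stronger statement about the \textit{fine curve graph} $\C^\dagger(S)$ of Bowden--Hensel--Webb (\cite{BHW}). The vertices of this graph are the essential simple closed curves themselves, not taken up to isotopy, and edges join disjoint curves. We write $d$ for its metric.

\begin{thm}\label{finethm}
Let $\tilde S\to S$ be a connected cover of degree $k$. Let $a$ and $b$ be distinct vertices of $\C^\dagger(S)$, with lifts $\tilde a$ and $\tilde b$. Then
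\[\frac{d(a,b)}{1000k}\leq d(\tilde a,\tilde b)\leq d(a,b).\]
\end{thm}

Our starting point is the work of Rasmussen on the nonseparating curve graph (\cite{Ras}). He uses the bicorns of Przytycki--Sisto (\cite{PS}, following \cite{HPW}), together with more general $2k$-corns, to show that lifts of nonseparating curves form a quasiconvex set. He also observes that the arcs along which a filling lamination returns to a transversal fall into finitely many parallel classes, and that the resulting bicorns generate the fundamental group (\cite{Ras}, proof of Lemma 5.1).

Our main tool, Theorem \ref{bandthm}, is a quantitative form of this observation. Roughly, it says that the returns of an arc to \textit{one} suitable parallel class already generate $\pi_1(S)$, and that replacing the arc by this class costs a bounded distance in $\C^\dagger(S)$. In a cover, each such replacement reaches a new sheet. This is the source of the factor $k$.

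Two other ideas in the proof have earlier sources. Aougab (\cite{Aou}) and Bowditch (\cite{Bow}) showed that losing a factor of $|\chi(S)|$ in an intersection number costs only a bounded distance, and Lemma \ref{growth} is a version of this principle. The induction along a path in Section \ref{coversec} is modeled on the nesting argument of Masur--Minsky (\cite{MM}; see also \cite{GT}).

\subsection{Groups of homeomorphisms}

The graph $\C^\dagger(S)$ was introduced in order to study the diffeomorphism and homeomorphism groups of a closed surface. As far as we know, it was not previously known that finite covers induce quasi-isometric embeddings of fine curve graphs, with any constants. Distances in $\C^\dagger(S)$ are computed by puncturing $S$ arbitrarily many times and using only those curves which remain essential in $S$ (\cite{BHW}, Lemma 3.4). The theorems of \cite{RS} and \cite{APT} do not apply to graphs of this kind. Indeed, Rasmussen shows that lifting is typically not a quasi-isometric embedding of nonseparating curve graphs (\cite{Ras}, Section 6). We will see in Corollary \ref{nonsep} that, for finite type surfaces of genus at least two, this failure requires branching at a puncture.

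A homeomorphism $f$ has a stable translation length $|f|=\lim d(a,f^m a)/m$. It is \textit{hyperbolic} if $|f|>0$, \textit{elliptic} if its orbits are bounded, and \textit{parabolic} otherwise. These types are related to the dynamics of $f$ in \cite{BHMMW} and \cite{GM}. Applying Theorem \ref{finethm} to the curves $a$ and $f^ma$ gives:

\begin{cor}
If $\tilde f$ is a lift of a homeomorphism $f$ of $S$ to a connected cover of degree $k$, then $|f|/(1000k)\leq|\tilde f|\leq|f|$, and $f$ and $\tilde f$ have the same type.
\end{cor}

\noindent Our standing assumption excludes the torus, whose fine curve graph has a different definition. We do not treat that case.

\subsection{Organization}

Section \ref{background} contains background on curves, filling sets, and bicorns.

Sections \ref{closesec} through \ref{bandsec} take place entirely in $S$. In Section \ref{closesec} we use bicorns to assign a coarse position in $\C^\dagger(S)$ to an ordered pair of arcs. In Section \ref{growthsec} we convert distances between these positions into counts of filling subarcs. In Section \ref{bandsec} we prove the main tool.

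Theorems \ref{coverthm} and \ref{finethm} are proved in Section \ref{coversec}. Section \ref{furthersec} treats branched covers, nonseparating curves, and sharpness.

\section{Background}\label{background}

\subsection{Curves and distances}

A \textit{small disk} is a disk with at most one puncture. A \textit{curve} is a simple closed curve which does not bound a small disk. Arcs are compact and embedded. Until Section \ref{coversec}, all arcs are piecewise linear, and any two arcs being compared are in general position. That is, they meet finitely often and cross at each common point interior to both. The distance between two sets of curves is the least distance between their elements.

\begin{lem}\label{distances}
Let $a$ and $b$ be curves.
\begin{enumerate}[(i)]
\item We have $d_\C(a,b)\leq d(a,b)$. If $a$ and $b$ are in minimal position then $d(a,b)\leq\max\{1,d_\C(a,b)\}$.
\item If $a$ and $b$ are in general position and meet $m$ times then $d(a,b)\leq 2m+1$.
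\end{enumerate}
\end{lem}

\begin{proof}
The first inequality is clear. Isotopic curves in minimal position are disjoint. Non-isotopic curves in minimal position are both geodesic in some hyperbolic metric, and the geodesic representatives of a path in $\C(S)$ form a path in $\C^\dagger(S)$. This proves (i).

For curves in minimal position, (ii) follows from (i) and the bound $d_\C(a,b)\leq 2i(a,b)+1$ of \cite{MM}, Lemma 2.1. Otherwise there is an innermost bigon. Pushing $a$ off itself and across this bigon gives a curve disjoint from $a$ which meets $b$ in $m-2$ points, and we conclude by induction.
\end{proof}

\subsection{Filling sets}

A loop, or an element of $\pi_1(S)$, is \textit{peripheral} if it is freely homotopic into a small disk. In particular the identity is peripheral. Let $r$ be the least number of generators of $\pi_1(S)$. Thus $r=2g$ if $n=0$ and $r=2g+n-1$ otherwise.

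\begin{fact}\label{gens}
The group $\pi_1(S)$ is not generated by two elements. It is also not generated by three elements of which two are peripheral.
\end{fact}

\noindent Indeed $r\geq 4$ unless $S$ is the twice-punctured torus. In that case $r=3$, and peripheral elements vanish in the homology of the closed torus.

\begin{defn}
Let $K\subset S$ be a compact connected polyhedron. Denote by $\pi(K)$ the image of $\pi_1(K)$ in $\pi_1(S)$, and by $Z(K)$ the set of curves disjoint from $K$. We say that $K$ is \textit{small} if it lies in a small disk and \textit{essential} otherwise. We say that $K$ \textit{fills} if $Z(K)=\emptyset$.
\end{defn}

\begin{lem}\label{filling}
Let $K$ be as above.
\begin{enumerate}[(i)]
\item The set $K$ is small if and only if $\pi(K)$ is generated by one peripheral element.
\item If $K$ is essential then $Z(K)$ has diameter at most two.
\item If $K$ fills then $\pi(K)=\pi_1(S)$, and every non-peripheral loop meets $K$.
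\end{enumerate}
\end{lem}

\begin{proof}
A small set has the group described in (i) and does not fill. Suppose that $K$ is essential and let $N$ be a regular neighborhood of $K$. Either some component of $\partial N$ is a curve, or $S$ is obtained from $N$ by attaching small disks. If $K$ fills then the second case holds, and (iii) follows. In both cases $N$ contains a curve. This completes the proof of (i). It also gives (ii), because $N$ can be chosen to miss any two given elements of $Z(K)$.
\end{proof}

We will often combine Fact \ref{gens} with Lemma \ref{filling}(iii) to see that a set does not fill.

\subsection{Bicorns}

Let $\sigma$ be an arc and let $\tau$ be a finite disjoint union of arcs. A \textit{petal} of $\tau$ at $\sigma$ is a subarc $\delta\subset\tau$ which meets $\sigma$ exactly in its two endpoints. Joining these endpoints along $\sigma$ gives a \textit{bicorn}. We call $\delta$ \textit{trivial} if this bicorn bounds an unpunctured disk. We say that $\delta$ \textit{surrounds} the puncture $x$ if the bicorn bounds a disk whose only puncture is $x$. In the remaining case the bicorn is a curve, and we call $\delta$ \textit{essential}.

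Cutting $S$ along $\sigma$ gives a surface $S_\sigma$ with one boundary circle, in which the petals are disjoint arcs. A petal $\delta$ which is not essential cuts off a small disk $E_\delta$ from $S_\sigma$. Any two of these disks are nested or disjoint, since otherwise $S$ would be a sphere with at most two punctures.

\begin{defn}
An \textit{elementary graph} at $\sigma$ is either $\sigma\cup\delta$ for an essential petal $\delta$, or $\sigma\cup\delta\cup\delta'$ for petals $\delta,\delta'$ surrounding different punctures. We denote by $\B(\sigma,\tau)$ the union of the sets $Z(G)$ over all elementary graphs $G$ formed from petals of $\tau$ at $\sigma$.
\end{defn}

The order of the two arguments matters. By Fact \ref{gens}, an elementary graph does not fill, and it still does not fill after one more edge is attached to it.

\section{Bicorns along a common arc are close}\label{closesec}

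In this section we show that $\B(\sigma,\tau)$ is bounded and that it moves gradually as $\sigma$ is shortened. Set $\kappa=11$.

\begin{lem}\label{close}
Let $\sigma$ be an arc and $\tau$ a finite disjoint union of arcs.
\begin{enumerate}[(i)]
\item If $K$ is an essential union of $\sigma$ and subarcs of $\tau$, then $K$ contains an elementary graph at $\sigma$. In particular $Z(K)\subset\B(\sigma,\tau)\neq\emptyset$.
\item Elementary graphs are essential, and $\B(\sigma,\tau)$ has diameter at most $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $K$ contains no elementary graph. Then each petal in $K$ is trivial or surrounds one fixed puncture. A neighborhood of the union of $\sigma$ and the corresponding disks $E_\delta$ is a small disk. The rest of $K$ does not contribute to $\pi(K)$, so $K$ is small. This proves (i).

Let $U$ be a thin disk neighborhood of $\sigma$. Every elementary graph $G$ has a nearby curve which runs once along each petal of $G$ and meets $U$ in at most two chords. For an essential petal this curve is the bicorn. For petals $\delta,\delta'$ surrounding different punctures, it is the 4-corn bounding the union of $E_\delta$, $E_{\delta'}$, and a strip in $U$. Thus $G$ is essential.

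Now let $c_i\in Z(G_i)$ for elementary graphs $G_1$ and $G_2$. Choose curves $e_i$ as above, close enough to $G_i$ that $e_i\cap c_i=\emptyset$. We may take $e_1$ and $e_2$ to be disjoint outside $U$, with any two chords crossing at most once. They then meet at most four times. By Lemma \ref{distances}, $d(c_1,c_2)\leq 1+9+1$.
\end{proof}

\begin{lem}\label{chain}
Let $\sigma$ and $\tau$ be arcs such that $\sigma\cup\tau$ is essential.
\begin{enumerate}[(i)]
\item There is a subarc $\sigma'\subset\sigma$, with endpoints on $\tau$, such that $\sigma'\cup\tau$ is essential and does not fill. For such a subarc, $\B(\sigma',\tau)$ meets $\B(\tau,\sigma)$.
\item If $\sigma'\subset\sigma$ is a subarc, $\sigma'\cup\tau$ is essential, and $\tau$ meets $\sigma\setminus\sigma'$ at most once, then $\B(\sigma',\tau)$ meets $\B(\sigma,\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), add the petals of $\sigma$ at $\tau$ to $\tau$ in the order in which they occur along $\sigma$. Stop as soon as the union is essential, and let $\sigma'$ be the union of the petals added. Then $\pi(\sigma'\cup\tau)$ is generated by a peripheral element and one other element, so $\sigma'\cup\tau$ does not fill. By Lemma \ref{close}(i), $Z(\sigma'\cup\tau)$ lies in both $\B(\sigma',\tau)$ and $\B(\tau,\sigma)$.

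For (ii), let $G$ be an elementary graph at $\sigma'$. Up to deformation retraction, $\sigma\cup G$ is obtained from $G$ by attaching at most one edge. So $Z(\sigma\cup G)$ is nonempty, and by Lemma \ref{close}(i) it lies in both sets.
\end{proof}

\section{Arcs with distant bicorns contain many filling subarcs}\label{growthsec}

Set $q=\max\{2,\lceil (r-1)/2\rceil\}$. The growth of $q$ with the surface is what will make our final constants independent of $S$.

\begin{lem}\label{pieces}
If $\sigma$ and $\tau$ are arcs and $\sigma\cup\tau$ fills, then $\tau$ contains $q$ subarcs with disjoint interiors, each having essential union with $\sigma$.
\end{lem}

\begin{proof}
Going along $\tau$, group its petals at $\sigma$ into consecutive runs $\tau_1,\ldots,\tau_s$, ending each run as soon as its union with $\sigma$ is essential. Any petals left over have small union with $\sigma$. Each group $\pi(\sigma\cup\tau_i)$ is generated by a peripheral element and one other element. Hence $\pi_1(S)=\pi(\sigma\cup\tau)$ is generated by $2s+1$ elements, of which $s+1$ are peripheral. So $2s+1\geq r$, and $s\geq2$ by Fact \ref{gens}.
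\end{proof}

\begin{lem}\label{growth}
Let $\sigma$ and $\tau$ be arcs with essential union. Suppose that
\[d\big(\B(\sigma,\tau),\B(\tau,\sigma)\big)>(2j+1)\kappa\]
for an integer $j\geq0$. Then $\tau$ contains $q^j$ subarcs with disjoint interiors, each of which fills together with $\sigma$.
\end{lem}

\begin{proof}
By Lemma \ref{chain} there are arcs $\sigma=\sigma_0\supset\sigma_1\supset\cdots\supset\sigma_m$, each having essential union with $\tau$, such that each set $\B_i=\B(\sigma_i,\tau)$ meets the next and $\B_m$ meets $\B(\tau,\sigma)$. Set $i_0=0$. For as long as possible, let $i_{s+1}$ be the least $i>i_s$ with $\B_i\cap\B_{i_s}=\emptyset$. Suppose that the last index obtained is $i_l$. In the sequence
\[\B_{i_0},\ \B_{i_1-1},\ \B_{i_1},\ \ldots,\ \B_{i_l-1},\ \B_{i_l},\ \B_m,\ \B(\tau,\sigma)\]
each set meets the next. So the first and last sets are within $(2l+1)\kappa$ of each other, and $l\geq j+1$.

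Let $s<l$ and let $\tau'\subset\tau$ be a subarc such that $\sigma_{i_{s+1}}\cup\tau'$ is essential. Then $\sigma_{i_s}\cup\tau'$ fills, because a curve disjoint from it would lie in both $\B_{i_s}$ and $\B_{i_{s+1}}$.

In particular $\sigma_{i_j}\cup\tau$ fills. By Lemma \ref{pieces} and the previous paragraph, a subarc of $\tau$ which fills with $\sigma_{i_{s+1}}$ contains $q$ subarcs with disjoint interiors which fill with $\sigma_{i_s}$. Applying this $j$ times proves the lemma.
\end{proof}

\section{Deep arcs contain wide bands}\label{bandsec}

In this section we prove our main tool. Fix a piecewise linear curve $a$.

\begin{defn}
A \textit{marked arc} is a pair $(\beta,P)$. Here $\beta$ is an arc in general position with $a$ whose endpoints lie on $a$, and $P$ is a finite subset of $S\setminus(a\cup\beta)$ which meets every component of $S\setminus(a\cup\beta)$.

The \textit{depth} of $\beta$ is the largest value of $d(a,c)$, where $c\in Z(\alpha_0\cup\beta_0)$ and where $\alpha_0\subset a$ and $\beta_0\subset\beta$ range over subarcs with essential union. If there is no such $c$ then the depth is zero.
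\end{defn}

It suffices to consider the finitely many subarcs with endpoints in $a\cap\beta$, so the depth is finite by Lemma \ref{filling}(ii). A subarc of a marked arc with endpoints on $a$ is again a marked arc, with the same set $P$. The purpose of $P$ is to keep homotopies from removing intersections of $\beta$ with $a$.

A \textit{rectangle} in $S$ will have two opposite edges, its \textit{ends}, in $a$. The other two edges are its \textit{sides}. Rectangles are embedded, except that the two ends may overlap in $S$. A path \textit{traverses} a rectangle if it runs inside the rectangle from one end to the other.

\begin{thm}\label{bandthm}
Let $(\beta,P)$ be a marked arc of depth $t>201$. Then there is a rectangle $R$ with the following properties.
\begin{enumerate}[(i)]
\item Some arc $\beta'$ traversing $R$ has depth at least $t-200$, and $(\beta',P\setminus R)$ is a marked arc.
\item There are arcs $\beta_0\subset\beta$ and $\tau_0\subset R$ such that $\beta_0\cup\tau_0$ fills and every point of $\beta_0\cap\tau_0$ lies on a subarc of $\beta_0$ which traverses $R$.
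\item Every non-peripheral loop in $S\setminus\beta$ which meets $a$ finitely often has a subpath which traverses $R$.
\end{enumerate}
Moreover, $\beta$ contains three disjoint subarcs with endpoints on $a$, each of depth at least $t-200$.
\end{thm}

The proof has five steps:
\begin{enumerate}[Step 1.]
\item We choose a subarc $\alpha\subset a$ whose bicorns with $\beta$ are a definite, but bounded, distance from a curve realizing the depth.
\item We sort the petals at $\alpha$ into at most $3r+2$ bands of parallel arcs.
\item We show that all bands are deep, except perhaps those surrounding one particular puncture.
\item We construct an arc which crosses all of the other bands. By Lemma \ref{growth} it contains so many filling subarcs that one of them lies in a single band $R$.
\item We check that $R$ has the stated properties.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{bandthm}]
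\mbox{}

\noindent\textbf{Step 1 --- Choosing a subarc of $a$}

Choose $\alpha_0\subset a$, $\beta_0\subset\beta$, and $c\in Z(\alpha_0\cup\beta_0)$ realizing the depth, so that $d(a,c)=t$. Enlarge $\alpha_0$ along $a$, one point of $a\cap\beta_0$ at a time, until we reach an arc $\alpha_m$ containing all of these points. We take the endpoints of the enlarged arcs to lie off $\beta_0$. By Lemma \ref{chain}(ii), each set $\B(\alpha_i,\beta_0)$ meets the next. The first of these sets contains $c$. The last contains a curve disjoint from $a$, since adding $a$ to an elementary graph at $\alpha_m$ attaches just one edge.

Thus $d(c,\B(\alpha_i,\beta_0))$ starts at zero, changes by at most $\kappa$ at each stage, and ends at a value of at least $t-1-\kappa>16\kappa$. So some $\alpha=\alpha_i$ satisfies
\begin{equation}\label{window}
16\kappa<d\big(c,\B(\alpha,\beta_0)\big)\leq17\kappa.
\end{equation}
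It follows that
\begin{equation}\label{deep}
d(a,e)\geq t-18\kappa=t-198\quad\text{for every }e\in\B(\alpha,\beta_0).
\end{equation}
Shorten $\beta_0$ so that it begins and ends at its first and last points on $\alpha$. This does not change $\B(\alpha,\beta_0)$, and $\alpha_0\cup\beta_0$ remains essential. By Lemma \ref{close}(i) we have $c\in\B(\beta_0,\alpha)$.

The sets $\B(\alpha,\beta_0)$ and $\B(\beta_0,\alpha)$ are therefore more than $15\kappa$ apart. By Lemma \ref{growth}, $\beta_0$ contains at least eight subarcs with disjoint interiors which fill with $\alpha$. In particular $\alpha\cup\beta_0$ fills. Choose three of these subarcs which are disjoint. By Lemma \ref{chain}(i), each contains a subarc with endpoints on $\alpha$ whose union with $\alpha$ is essential and does not fill. A curve disjoint from this union lies in $\B(\alpha,\beta_0)$. So the last sentence of the theorem follows from \eqref{deep}.

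\medskip
\noindent\textbf{Step 2 --- Sorting the petals into bands}

Unless we say otherwise, petals are now petals of $\beta_0$ at $\alpha$. The nontrivial petals are disjoint arcs in $S_\alpha$ which are not boundary parallel. They fall into at most $6g-3+3n\leq3r$ isotopy classes, as one sees by collapsing the boundary to a puncture and counting the edges of an ideal triangulation. The petals in each class span a rectangle in $S_\alpha$, which degenerates to an arc if the class has one member. These rectangles are disjoint.

The endpoints of $\alpha$ give two points of $\partial S_\alpha$. If one of them lies in an end of a rectangle, split the rectangle in two by deleting the strip between the two consecutive petals on either side of that point. We call the resulting rectangles \textit{bands}. There are at most $3r+2$ of them, and each end of a band runs along one side of $\alpha$. The nontrivial petals in a band are either all essential or all surround the same puncture, and we describe the band in the same terms.

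Away from its ends, a nondegenerate band $R$ meets $a$ in disjoint arcs with endpoints on the sides of $R$. Choose an arc $\beta_R$ which traverses $R$, misses its sides, crosses once each arc of $a$ joining the two sides, and misses the other arcs of $a$. For a degenerate band set $\beta_R=R$. We take the endpoints of the newly chosen arcs to be distinct and to lie off $\beta_0$.

\medskip
\noindent\textbf{Step 3 --- Estimating the depths of the bands}

Call $R$ \textit{shallow} if $\depth(\beta_R)<t-200$. We claim that all shallow bands surround one and the same puncture.

First let $R$ be essential. The group $\pi(\alpha\cup R)$ is cyclic, so some curve $e$ is disjoint from $\alpha\cup R$. This curve lies in $\B(\alpha,\beta_0)$ and is disjoint from the essential graph $\alpha\cup\beta_R$. By \eqref{deep}, $R$ is not shallow.

Next let $R$ and $R'$ surround different punctures. Then $\pi(\alpha\cup R\cup R')$ has two generators, so $Z(\alpha\cup R\cup R')$ is a nonempty subset of $\B(\alpha,\beta_0)$. It is contained in $Z(\alpha\cup\beta_R\cup\beta_{R'})$, which has diameter at most two by Lemma \ref{filling}(ii). By \eqref{deep},
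\begin{equation}\label{twobands}
d(a,e)\geq t-200>1\quad\text{for every }e\in Z(\alpha\cup\beta_R\cup\beta_{R'}).
\end{equation}
Both $\alpha\cup\beta_R$ and $\alpha\cup\beta_{R'}$ are small. Enlarge $\alpha$ along $a$, one point of $\beta_R\cup\beta_{R'}$ at a time, until one of these two graphs becomes essential. This must happen. Otherwise $\pi(a\cup\beta_R\cup\beta_{R'})$ would be generated by two peripheral elements and one other element, and a curve disjoint from $a\cup\beta_R\cup\beta_{R'}$ would contradict \eqref{twobands}.

Let $\alpha^+$ be the arc at which it first happens, and say that $\alpha^+\cup\beta_R$ is essential. The group $\pi(\alpha^+\cup\beta_R\cup\beta_{R'})$ is generated by two peripheral elements and one other element. So some curve is disjoint from $\alpha^+\cup\beta_R\cup\beta_{R'}$, and \eqref{twobands} shows that $R$ is not shallow. This proves the claim.

\medskip
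\noindent\textbf{Step 4 --- Finding a wide band}

If there are shallow bands, let $x$ be the puncture which they surround. Call a petal \textit{discarded} if it is trivial, or if $x$ is defined and the petal surrounds $x$. Let $D$ be a thin regular neighborhood of the union of $\alpha$ and the disks $E_\delta$ of the discarded petals. Then $D$ is a small disk. It contains the discarded petals, and $\partial D$ crosses each other petal exactly twice, once near each endpoint.

Consider an end of a band $R$ whose nontrivial petals are not discarded. The crossings of these petals with $\partial D$ near that end are consecutive on $\partial D$. They span a subarc of $\partial D$ which runs across $R$ from side to side. We call this subarc a \textit{gate}; it is a point if $R$ is degenerate. There are at most $6r+4$ gates. They are disjoint, and together they contain $\beta_0\cap\partial D$. Delete from $\partial D$ a short open interval missing the gates, and call the remaining arc $\tau$.

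The group $\pi(D\cup\beta_0)$ is generated by $\pi(\tau\cup\beta_0)$ and the class of $\partial D$. (We use the notation $\pi(\cdot)$ even if $D$ has a puncture.) This group is $\pi_1(S)$, since $\alpha\cup\beta_0$ fills. By Fact \ref{gens}, $\tau\cup\beta_0$ is essential. We now locate the two sets associated to this pair of arcs.

Since $\alpha$ and $\tau$ are disjoint, Lemma \ref{close}(ii) applies to $\B(\beta_0,\alpha\sqcup\tau)$. This set contains $c$ and $\B(\beta_0,\tau)$. So every element of $\B(\beta_0,\tau)$ is within $\kappa$ of $c$.

We claim that $\B(\tau,\beta_0)$ meets $\B(\alpha,\beta_0)$. Let $G$ be an elementary graph formed from petals of $\beta_0$ at $\tau$. The group $\pi(D\cup G)$ is generated by $\pi(G)$ and one more element, so it is a proper subgroup of $\pi_1(S)$. Hence some curve $e$ is disjoint from the connected graph $\alpha\cup(\beta_0\cap D)\cup G$. Clearly $e\in\B(\tau,\beta_0)$. The curve $e$ is also disjoint from the union $G'$ of $\alpha$ and those petals at $\alpha$ which lie in $D\cup G$. We have $\pi(G')=\pi(D\cup G)\supset\pi(G)$, so $G'$ is essential and $e\in\B(\alpha,\beta_0)$. This proves the claim.

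Combining these two observations with \eqref{window}, we obtain
\[d\big(\B(\beta_0,\tau),\B(\tau,\beta_0)\big)>14\kappa.\]
By Lemma \ref{growth}, $\tau$ contains $q^6$ subarcs with disjoint interiors which fill with $\beta_0$. We may shorten them so that their endpoints lie on $\beta_0$, and hence in gates. There are at most $6r+3$ intervals of $\tau$ between consecutive gates, and each of these meets at most one of the subarcs. Since $r\leq2q+1$ and $q\geq2$,
\[6r+3\leq12q+9<q^6.\]
So one of the subarcs, $\tau_0$, lies in a single gate. Let $R$ be the band containing this gate. It is neither shallow nor degenerate.

\medskip
\noindent\textbf{Step 5 --- Checking the properties of $R$}

Property (ii) holds by construction.

For (i), set $\beta'=\beta_R$. We must show that every component $\Omega$ of $S\setminus(a\cup\beta')$ meets $P\setminus R$. By the choice of $\beta_R$, each region into which $a\cup\beta'$ cuts $R$ contains a segment of a side of $R$. Crossing such a segment takes us out of $R$ without meeting $a\cup\beta'$. So $\Omega$ contains a point outside $R$, and we may choose this point off $\beta$. The frontier of $R$ lies in $a\cup\beta$, so the component of $S\setminus(a\cup\beta)$ containing the point is disjoint from $R$. This component lies in $\Omega$ and meets $P$, as required.

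For (iii), let $u$ be a loop in $S\setminus\beta$ which meets $a$ finitely often and does not traverse $R$. Consider the strip of $R$ between two consecutive nontrivial petals. A trivial petal in this strip has both endpoints on the same end. Removing the disks cut off by such petals leaves a disk $Q$ whose interior misses $\beta_0$. If $\tau_0$ enters $Q$, it crosses $Q$ in a single arc which separates one end of $R$ from the other. Each passage of $u$ through $Q$ begins and ends on the same end of $R$, so it can be homotoped off $\tau_0$ within $Q$. Doing this in every strip, we homotope $u$ off $\beta_0\cup\tau_0$. By Lemma \ref{filling}(iii), $u$ is peripheral.
\end{proof}

\section{Finite covers}\label{coversec}

We now prove Theorems \ref{coverthm} and \ref{finethm}. Let $p:\tilde S\to S$ be a connected cover of degree $k$, and keep the curve $a$ fixed. Every arc or rectangle in $S$ has exactly $k$ lifts to $\tilde S$. Curves in $\tilde S$ are not assumed to be piecewise linear or in general position.

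\begin{defn}
Let $(\beta,P)$ be a marked arc and $\tilde\beta$ a lift of $\beta$. Let $\gamma$ be a curve in $\tilde S$ which misses $p^{-1}(P)$. We say that $\gamma$ \textit{follows} $\tilde\beta$ if some path in $\gamma$ is homotopic to $\tilde\beta$ in $\tilde S\setminus p^{-1}(P)$, through paths with endpoints on $p^{-1}(a)$.
\end{defn}

This is a property of the curve $\gamma$ itself, rather than of its isotopy class. It is important that such a homotopy remains valid when points are removed from $P$.

\begin{lem}\label{metric}
If $(\beta,P)$ is a marked arc, then $S\setminus P$ has a complete finite area hyperbolic metric in which $a$ and $\beta$ are geodesic.
\end{lem}

\begin{proof}
Extend each end of $\beta$ across $a$ and through the adjacent component of $S\setminus(a\cup\beta)$ to a point of $P$. This gives a simple proper arc in $S\setminus P$. A bigon between this arc and $a$ would contain a component of $S\setminus(a\cup\beta)$, and hence a point of $P$. So the arc is essential and is in minimal position with $a$. The pair is therefore ambient isotopic to its pair of geodesic representatives in any complete finite area hyperbolic metric (see \cite{FM}, Chapters 1 and 2). Pull the metric back by the resulting homeomorphism.
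\end{proof}

Use this metric to identify the common universal cover of $S\setminus P$ and $\tilde S\setminus p^{-1}(P)$ with $\HH^2$. We call the lifts of $a$ to $\HH^2$ \textit{walls}. They are disjoint geodesics. A lift of $\tilde\beta$ to $\HH^2$ is a geodesic segment joining two distinct walls, and $\gamma$ follows $\tilde\beta$ exactly when some lift of $\gamma$ meets both of them. We record three consequences.

\begin{enumerate}[(F1)]
\item If $\gamma$ follows $\tilde\beta$, then it follows every subarc of $\tilde\beta$ with endpoints on $p^{-1}(a)$. This is because each intermediate wall separates the first wall from the last.
\item A lift of $a$ to $\tilde S$ follows no lift of $\beta$, because distinct walls are disjoint.
\item Let $\gamma^*$ be the geodesic representative of $\gamma$ in $\tilde S\setminus p^{-1}(P)$. Every subpath of $\gamma^*$ between transverse crossings with $p^{-1}(a)$ is homotopic, in the sense above, to a path in $\gamma$. This is because a lift of $\gamma$ has the same endpoints at infinity as a lift of $\gamma^*$, and so meets every wall which that geodesic crosses.
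\end{enumerate}

\begin{lem}\label{spread}
Let $(\beta,P)$ be a marked arc of depth greater than $201$, and let $(\beta',P\setminus R)$ be the marked arc given by Theorem \ref{bandthm}. If $\gamma$ follows $j\geq1$ lifts of $\beta$, then it follows at least $\min\{j+1,k\}$ lifts of $\beta'$.
\end{lem}

\begin{proof}
Let $\beta_0$ and $\tau_0$ be as in Theorem \ref{bandthm}(ii). Form a bipartite graph whose vertices are the $k$ lifts of $\beta_0$ and the $k$ lifts of $\tau_0$, with an edge for each point of intersection. Every vertex has valence $|\beta_0\cap\tau_0|$. The graph is connected, since $\pi(\beta_0\cup\tau_0)=\pi_1(S)$ and $\tilde S$ is connected. Counting edges shows that $j$ vertices on one side have at least $j$ neighbors. If they have exactly $j$, then they and their neighbors form a union of components, so $j=k$.

Suppose that $\gamma$ follows $\tilde\beta$, and that the lift of $\beta_0$ in $\tilde\beta$ meets a lift $\tilde\tau_0$ of $\tau_0$. Then a subarc of $\tilde\beta$ traverses the lift $\tilde R$ of $R$ containing $\tilde\tau_0$. By (F1), $\gamma$ follows this subarc. The subarc is homotopic within $\tilde R$ to a lift of $\beta'$, and $\tilde R$ misses $p^{-1}(P\setminus R)$. So $\gamma$ follows this lift of $\beta'$. Distinct lifts of $\tau_0$ give distinct lifts of $\beta'$, and the lemma follows.
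\end{proof}

\begin{lem}\label{step}
Let $(\beta,P)$ be a marked arc of depth $t>200(k+1)+1$. Let $\gamma$ and $\eta$ be disjoint curves in $\tilde S$ which miss $p^{-1}(P)$, and suppose that $\gamma$ follows a lift of $\beta$. Then there is a marked arc $(\beta'',P'')$ of depth at least $t-200(k+1)$, with $P''\subset P$, such that $\eta$ follows a lift of $\beta''$.
\end{lem}

\begin{proof}
Apply Lemma \ref{spread} $k-1$ times. We obtain a marked arc $(\mu,Q)$ of depth at least $t-200(k-1)$, with $Q\subset P$, such that $\gamma$ follows \textit{every} lift of $\mu$. By Theorem \ref{bandthm}, $\mu$ contains disjoint subarcs $\mu_1,\mu_2,\mu_3$, in this order, which have endpoints on $a$ and depth at least $t-200k>201$. By (F1), we may shorten $\mu$ so that it begins with $\mu_1$ and ends with $\mu_3$.

Give $S\setminus Q$ a metric in which $a$ and $\mu$ are geodesic, and let $\eta^*$ be the geodesic representative of $\eta$ in $\tilde S\setminus p^{-1}(Q)$. There are two cases.

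Suppose first that $p(\eta^*)$ misses $\mu_2$. This loop is non-peripheral in $S$. It does not cover $a$, since $a$ meets $\mu_2$, so it is transverse to $a$. Apply Theorem \ref{bandthm} to $(\mu_2,Q)$, obtaining a rectangle $R$ and a marked arc $(\beta'',Q\setminus R)$ of depth at least $t-200(k+1)$. By part (iii) of that theorem, a subpath of $\eta^*$ traverses a lift of $R$. By (F3) and a homotopy within this lift of $R$, the curve $\eta$ follows a lift of $\beta''$.

Suppose instead that $p(\eta^*)$ meets $\mu_2$. Then there are lifts $\ell$ of $\eta^*$ and $M$ of $\mu$ to $\HH^2$ which meet at a point $y$ lying over $\mu_2$. Let $W_0,W_1$ be the walls through the endpoints of the lift of $\mu_1$ in $M$, and let $W_2,W_3$ be those for $\mu_3$, numbered in order along $M$. The point $y$ lies strictly between $W_1$ and $W_2$. Thus $\ell$ is not one of these four walls. It also shares no endpoint with any of them, since all five geodesics are axes in a discrete group. Let $\lambda$ be the lift of $\eta$ with the same endpoints as $\ell$.

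We claim that $\lambda$ meets $W_0$ or $W_3$. If not, then $\ell$ misses these walls as well. Since $\ell$ meets the geodesic segment $M$ joining them, $\ell$ separates $W_0$ from $W_3$, and hence so does $\lambda$. But $\gamma$ follows every lift of $\mu$, so some lift of $\gamma$ meets both $W_0$ and $W_3$. This lift must meet $\lambda$, contradicting $\gamma\cap\eta=\emptyset$.

By symmetry we may suppose that $\lambda$ meets $W_0$. The point $y$ is separated from $W_0$ by $W_1$, so the same holds for at least one endpoint of $\ell$. Therefore $\lambda$ meets $W_1$ too. Thus $\eta$ follows a lift of $\mu_1$, and we take $(\beta'',P'')=(\mu_1,Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finethm}]
Any lifts of disjoint curves are disjoint, which gives the upper bound. For the lower bound, set $N=d(\tilde a,\tilde b)\geq1$. It suffices to show that
\[d(a,b)\leq200(k+1)(N+1)+1,\]
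because the right side is at most $800kN+1$. Suppose that this inequality fails.

Choose a piecewise linear structure on $S$ in which $a$ is piecewise linear. Let $b'$ be a piecewise linear curve parallel to $b$, disjoint from $b$, and in general position with $a$. Since $d(a,b)>2$, the curve $b'$ crosses $a$. Modify it near one crossing so that it runs along $a$ for a short arc $\alpha_0$. Then $b'=\alpha_0\cup\beta$ for an arc $\beta$ with endpoints on $a$. Since $b\in Z(\alpha_0\cup\beta)$, we have $\depth(\beta)\geq d(a,b)$.

Let $\gamma_0$ be a lift of $b'$, and let $\tilde b=\gamma_1,\gamma_2,\ldots,\gamma_{N+1}=\tilde a$ be a geodesic in $\C^\dagger(\tilde S)$. Each $\gamma_i$ is disjoint from the next. The sets $p(\gamma_i)$ are nowhere dense, so we may choose a set $P$ missing all of them such that $(\beta,P)$ is a marked arc. The curve $\gamma_0$ contains a lift of $\beta$, and in particular follows it.

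Our assumption on $d(a,b)$ allows us to apply Lemma \ref{step} $N+1$ times. We conclude that $\gamma_{N+1}=\tilde a$ follows a lift of a marked arc. This contradicts (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{coverthm}]
Fix a hyperbolic metric on $S$, lift it to $\tilde S$, and represent $a$ and $b$ by geodesics. Their lifts are then distinct geodesics. By Lemma \ref{distances}(i) we have $d_\C(a,b)=d(a,b)$ and $d_\C(\tilde a,\tilde b)=d(\tilde a,\tilde b)$. Now apply Theorem \ref{finethm}.
\end{proof}

\section{Branched covers, nonseparating curves, and sharpness}\label{furthersec}

The theorem of Rafi--Schleimer allows orbifold covers. These are handled by the following corollary. For example, it applies to the hyperelliptic quotient of a closed surface, with a constant independent of the genus.

\begin{cor}\label{branched}
Let $p:\tilde S\to S$ be a connected cover of degree $k$. Let $\hat S$ be a surface, satisfying our standing assumption, which is obtained from $\tilde S$ by filling in some punctures at which $p$ has local degree at least two. Then any lifts $\tilde a,\tilde b$ of vertices $a,b$ of $\C(S)$ are essential in $\hat S$, and
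\[d_{\C(S)}(a,b)\leq1000k\max\{1,d_{\C(\hat S)}(\tilde a,\tilde b)\}.\]
\end{cor}

\begin{proof}
Represent $a$ and $b$ by geodesics in $S$. Define the index of a region to be its Euler characteristic with punctures filled in, minus $1/2$ for each puncture and $1/4$ for each corner. Every complementary region of $a\cup b$ has index at most zero.

By the Riemann--Hurwitz formula, a complementary region of $p^{-1}(a\cup b)$ in $\hat S$ has index at most its degree times the index of its image. Indeed, a point of local degree $e$ over a puncture subtracts $e-1$ if it is filled in and $e-1/2$ if it is not, and in either case this is at least $e/2$. Index is additive, and small disks and bigons have positive index. So $\tilde a$ and $\tilde b$ are essential and in minimal position in $\hat S$.

By Lemma \ref{distances}(i), they are joined in $\C^\dagger(\hat S)$ by a path of length at most $\max\{1,d_{\C(\hat S)}(\tilde a,\tilde b)\}$. Perturbing the interior vertices off the filled punctures gives a path in $\C^\dagger(\tilde S)$. The result follows from Theorem \ref{finethm}.
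\end{proof}

For $g\geq2$, let $\NS(S)$ be the subgraph of $\C(S)$ spanned by the nonseparating curves, with its own path metric $d_\NS$. Lifts of nonseparating curves are nonseparating (\cite{Ras}, Lemma 6.1).

\begin{cor}\label{nonsep}
Suppose that $g\geq2$ and that the connected degree $k$ cover $\tilde S\to S$ has local degree one at every puncture. Then for distinct vertices $a,b$ of $\NS(S)$ with lifts $\tilde a,\tilde b$,
\[\frac{d_\NS(a,b)}{1000k}\leq d_\NS(\tilde a,\tilde b)\leq d_\NS(a,b).\]
\end{cor}

\begin{proof}
The upper bound is clear. Represent $a$ and $b$ by geodesics and let $\overline S$ be $S$ with its punctures filled in. By \cite{BHW}, Lemma 3.4, the distance from $a$ to $b$ in $\C^\dagger(\overline S)$ equals their distance in the subgraph of $\C(S)$ spanned by curves which are essential in $\overline S$.

If a geodesic from $a$ to $b$ in this subgraph passes through a separating curve, then the two neighboring curves intersect, so they lie on the same side of it. The other side has positive genus, and we may replace the separating curve by a nonseparating curve on that side. Hence $d_\NS(a,b)$ is at most the distance in $\C^\dagger(\overline S)$.

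The cover extends to an unbranched cover of $\overline S$. The geodesic representatives of a path in $\NS(\tilde S)$ form a path in the fine curve graph of this closed cover. Now apply Theorem \ref{finethm} to $\overline S$.
\end{proof}

Finally we check that a factor of order $k$ is needed. The construction is standard; compare \cite{APT} and \cite{BS}.

\begin{lem}\label{sharp}
Let $S$ be closed. There is $\epsilon>0$ such that, for infinitely many $k$, some degree $k$ cover contains lifts $\tilde a,\tilde b$ of curves $a,b$ with $d_\C(\tilde a,\tilde b)\leq2$ and $d_\C(a,b)\geq\epsilon k$.
\end{lem}

\begin{proof}
Let $a$ be nonseparating, and let $f$ be a pseudo-Anosov homeomorphism acting trivially on homology (see \cite{FM}, Chapter 14). By \cite{MM}, Proposition 3.6, there is $c>0$ with $d_\C(a,f^ma)\geq cm$ for all $m\geq1$.

The infinite cyclic cover dual to $a$ has an equivariant height function $h$ taking the value $j$ on the $j$th lift $a_j$ of $a$. A lift $F$ of $f$ commutes with the deck group, so $|h\circ F-h|\leq L$ for some positive integer $L$. Thus $|h|\leq mL$ on $F^m(a_0)$. In the cyclic cover of degree $k=2mL+2$, the images of $a_0$ and $F^m(a_0)$ are both disjoint from the image of $a_{mL+1}$. So we may take $b=f^ma$ and $\epsilon=c/(4L)$.
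\end{proof}

\end{document}
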